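\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\s}{\mathbf s}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
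\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Laurent polynomial monodromy of periodic pencils]{Laurent polynomial monodromy of periodic pencils of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Varchenko proved that the monodromy of a quasi-motivic pencil of flat connections $\nabla(s_1,\dots,s_n)$ is algebraic in $q_j=e^{2\pi \ii s_j}$. We prove that it is given by {\bf Laurent polynomials} in $q_j^{1/m}$, where $m$ depends only on the rank. For a generically semisimple pencil we construct one such representation for each {\bf chamber} of a finite hyperplane arrangement, and show that it computes the monodromy at resonant parameters as well. If the poles are logarithmic, this covers every parameter off the walls. For a generically irreducible pencil, the roots of the $q_j$ can be avoided exactly when the shift operators can be normalized to commute, and we give an example in which they cannot.
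\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we describe how the monodromy of a periodic pencil depends on its parameters. Let $X$ be a smooth irreducible complex variety, and let
$$
\nabla(\s)=d-B(\s),\qquad B(\s)=s_1B_1+\dots+s_nB_n,
$$
be a {\bf pencil} of flat connections on the trivial bundle of rank $N$ over $X$. Write $\rho_\s$ for its monodromy representation of $\Gamma:=\pi_1(X,x_0)$, and put $q_j:=e^{2\pi\ii s_j}$. We use the terminology of Etingof and Varchenko (\cite{EV}). The pencil has {\bf periodic monodromy} if $\rho_{\s+\mathbf e_j}\cong\rho_\s$ for all $j$ and general $\s$. It is {\bf periodic} if $\nabla(\s)$ and $\nabla(\s+\mathbf e_j)$ are related by gauge transformations $A_j\in GL_N(\CC(\s)[X])$, the {\bf shift operators}. It is {\bf quasi-motivic} if it is periodic and every $\nabla(\s)$ has regular singularities. According to \cite{EV1}, Corollary 3.11, all periodic pencils are quasi-motivic.

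The main theorem on monodromy in \cite{EV}, Theorem 3.9, says that periodic monodromy is algebraic in $\mathbf q$: for general $\s$ it is the specialization of a representation over some finite cover of some open subset of $(\CC^\times)^n$. Neither the cover nor the open set is controlled, so nothing is said at resonant parameters. The most one could ask for is a single representation over $\CC[q_1^{\pm1},\dots,q_n^{\pm1}]$ which specializes to $\rho_\s$ for every $\s$. We show that this requires two corrections, namely roots of the $q_j$ and a choice of chamber, and we prove the corrected statement. Throughout the paper,
$$
m:={\rm lcm}(1,\dots,N).
$$

First, the monodromy of every quasi-motivic pencil is defined over the ring
$$
\CC[q_1^{\pm1/m},\dots,q_n^{\pm1/m}]
$$
(Theorem \ref{main}). No $m$ independent of $N$ has this property.

Second, for a generically semisimple quasi-motivic pencil there is a finite set $\cL$ of integral linear forms, and for each chamber $C$ of $\cL$ a representation $\eta_C$ over this ring, such that $\rho_\s\cong\eta_C(\s)$ for {\it all} $\s$ with $\re\s$ deep enough in $C$ (Theorem \ref{chamber}). If the $B_j$ have logarithmic poles, it suffices that
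$$
\ell(\s)\notin\{0,-1,-2,\dots\}\quad\text{for every $\ell\in\cL$ which is positive on $C$}
$$
(Theorem \ref{logthm}). Every $\s$ off the walls $\ell(\s)=0$ satisfies this condition for some $C$. The result applies to the generically semisimple KZ, Dunkl and Casimir pencils of \cite{EV}, Subsection 5.5. If the matrix form $B(\s)$ is replaced by its semisimplification, then finitely many such representations describe any periodic logarithmic pencil on all of $\CC^n$ (Theorem \ref{walls}). We also obtain consequences for jumping loci of any codimension and for poles of shift operators. For instance, the shift operator of a generically irreducible periodic logarithmic pencil with $n=1$ can degenerate only at rational points of $[-1,0]$.

Third, for a generically irreducible quasi-motivic pencil we find exactly which roots are needed. The shift operators commute up to scalar functions, whose values at infinity define an alternating pairing $\zeta$ on $\ZZ^n$. We prove that $\zeta$ is the Brauer class of the monodromy (Theorem \ref{pairing}). This class can be nonzero, so the finite cover in \cite{EV} cannot be removed.

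Several of these phenomena were known in examples. Generic Hecke algebras of complex reflection groups split after adjoining roots of the parameters (\cite{Op}, \cite{Ma}). The monodromy of the Dunkl connection of a Coxeter group with equal real parameters is a standard module of the Hecke algebra or its dual, according to the sign of the parameter (\cite{GGOR}, Section 6). One-sided non-resonance conditions like the one above occur for hyperplane arrangements (\cite{ESV}). Our proofs use neither a Hecke algebra nor integral formulas. They glue the algebra of all matrices, over a chamber, into an Azumaya algebra on a torus. In the logarithmic case we combine this with Simpson's stability of filtered local systems (\cite{Si1}) and the argument for uniqueness of stable reduction (\cite{La}).

One case of \cite{EV}, Theorem 3.9 is only partly covered: irregular pencils with periodic monodromy. We treat them when $n=1$ or the monodromy is absolutely indecomposable (Theorem \ref{main}). For the remaining irregular pencils we do not know whether roots of the $q_j$ suffice.

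Section 2 collects auxiliary facts. Section 3 constructs the representations $\eta_C$. Section 4 treats non-semisimple pencils and the pairing $\zeta$. The examples in Section 5 show that the walls, the chambers and the roots are all necessary.

\section{Preliminaries}

\subsection{Functions of exponential type}

Let $F:=\CC(\s)$. Let $\cE\supset F$ be the fraction field of the ring of entire functions on $\CC^n$ which are $O(e^{c\|\s\|})$ for some $c$. Write $\tau_\lambda$ for the substitution $\s\mapsto\s+\lambda$.

By a {\bf lattice} we mean a subgroup $\Lambda\subset\ZZ^n$ of finite index. The quotient $T_\Lambda:=\CC^n/\Lambda$ is an algebraic torus. Its coordinate ring $R_\Lambda$ is spanned by the functions $e^{2\pi\ii\mu(\s)}$, $\mu\in\Hom(\Lambda,\ZZ)$. Let $K_\Lambda\subset\cE$ be its function field. For $\Lambda=k\ZZ^n$ we write $T_k,R_k,K_k$, and we omit the index if $k=1$. Thus $R_m=\CC[q_1^{\pm1/m},\dots,q_n^{\pm1/m}]$.

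\begin{lemma}\label{descent}
(i) The field of invariants $\cE^\Lambda$ is $K_\Lambda$.

(ii) Let $W$ be a $K_\Lambda$-vector space. Every $\Lambda$-stable $\cE$-subspace of $W\otimes\cE$ is spanned by its intersection with $W$.
\end{lemma}

\begin{proof}
Part (i) is \cite{EV}, Lemma 2.3, after a linear change of variables. In (ii) we may assume that $\dim W<\infty$. The basis of the subspace in reduced echelon form is unique, hence $\Lambda$-invariant, and (i) applies.
\end{proof}

By Gronwall's inequality, the monodromy of a pencil is a representation $\rho:\Gamma\to GL_N(\cE)$ with entire entries. We say that a representation over $\cE$ is {\bf defined over} a subring of $\cE$ if it is conjugate to one with entries in this subring. Since $\Gamma$ is finitely generated, intertwiners are the solutions of a finite linear system. Hence two representations over $\cE$ are isomorphic if and only if their specializations are isomorphic outside a proper analytic subset of $\CC^n$. In particular, periodic monodromy means that $\tau_\lambda\rho\cong\rho$ for all $\lambda\in\ZZ^n$.

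\subsection{Brauer groups}\label{brauer}

For a smooth irreducible complex variety $Y$, the group $\Br(Y)$ is the subgroup of $\Br(\CC(Y))$ of classes with zero residue at every prime divisor (\cite{CS}, Chapter 3). The Kummer sequence gives $\Br(\CC^n)=0$ and, since ${\rm Pic}(T_\Lambda)=0$,
\begin{equation}\label{brT}
\Br(T_\Lambda)[N]=H^2(T_\Lambda,\mu_N)=\Hom(\wedge^2\Lambda,\mu_N).
\end{equation}
Here an Azumaya algebra of degree $N$ corresponds to the topological obstruction to lifting its structure group from $PGL_N$ to $SL_N$. Pullback to $T_{\Lambda'}$ corresponds to restriction to $\Lambda'\subset\Lambda$. In particular, all classes in \eqref{brT} vanish on $T_{N\Lambda}$.

Finitely generated projective modules over $R_\Lambda$ are free (\cite{Sw}). So an Azumaya algebra of degree $N$ over $R_\Lambda$ with trivial class is isomorphic to $\Mat_N(R_\Lambda)$.

\begin{lemma}\label{division}
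Let $D$ be a finite dimensional division algebra over $F$ such that $\tau_\lambda D\cong D$ for all $\lambda$ in a lattice $\Lambda$. Then $D=F$.
\end{lemma}

\begin{proof}
A $\Lambda$-stable proper Zariski closed subset of $\CC^n$ is empty. Hence the center of $D$ is unramified over $\CC^n$, so it equals $F$. For the same reason the class of $D$ has no residues, so it lies in $\Br(\CC^n)=0$.
\end{proof}

\begin{lemma}\label{kummer}
A class $\alpha\in\Br(K_\Lambda)$ which is split by $\cE$ is split by $K_{\Lambda'}$ for some lattice $\Lambda'\subset\Lambda$.
\end{lemma}

\begin{proof}
Let $e$ be the order of $\alpha$. Represent its residue at a prime divisor $D\subset T_\Lambda$ by a function $u\in\CC(D)^\times$ modulo $e$-th powers. Let $\widetilde D\subset\CC^n$ be an irreducible component of the preimage of $D$, and $\Lambda_D\subset\Lambda$ its stabilizer. The order of vanishing along $\widetilde D$ is a discrete valuation of $\cE$, with ramification index $1$ over $K_\Lambda$. Since $\cE$ splits $\alpha$, we have $u=v^e$ for a meromorphic function $v$ on $\widetilde D$. The group $e\Lambda_D$ fixes $v$.

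Choose $k$ with $k\Lambda\cap\Lambda_D\subset e\Lambda_D$. Then $v$ descends to the image of $\widetilde D$ in $T_{k\Lambda}$, where it is single-valued and algebraic, hence rational. So the pullback of $\alpha$ has no residues over $D$. Only finitely many $D$ carry a residue, so for suitable $k$ the pullback lies in $\Br(T_{k\Lambda})$. By \eqref{brT} it vanishes on $T_{ek\Lambda}$.
\end{proof}

\subsection{Subsets algebraic in both $\s$ and $\mathbf q$}

The next lemma is a form of a well known principle (cf. \cite{Ax}, \cite{Si2}, and \cite{EV}, Theorem 2.6).

\begin{lemma}\label{bialg}
Let $\mathbf k\subset\CC$ be a countable algebraically closed field, and $\Sigma\subset\CC^n$ a subset stable under ${\rm Aut}(\CC/\mathbf k)$. Let $Y\subset T_\Lambda$ be Zariski closed, with preimage $\widetilde Y\subset\CC^n$. Suppose that $\Sigma\cap\cU=\widetilde Y\cap\cU$ for an open set $\cU\subset\CC^n$ which maps onto $T_\Lambda$. Then $Y$ is a finite union of cosets of subtori.
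\end{lemma}

\begin{proof}
Let $Y_0$ be a component of $Y$, and $P$ a component of its preimage which meets $\cU$. For $\s\in P\cap\cU$ let $P_\s$ be the smallest subvariety defined over $\mathbf k$ which contains $\s$. The conjugates of $\s$ are dense in $P_\s$ in the classical topology. Thus $P_\s\cap\cU\subset\widetilde Y$, and hence $P_\s\subset\widetilde Y$. There are countably many $P_\s$, so by Baire's theorem $P$ is contained in one of them, and therefore equal to it.

So $P$ is algebraic. Hence it is stable under the complex span of its stabilizer $\Lambda_P\subset\Lambda$. If $\mu\in\Hom(\Lambda,\ZZ)$ kills $\Lambda_P$, then the regular function $e^{2\pi\ii\mu}$ has a single-valued logarithm on the smooth locus of $Y_0$, so it is constant. Thus $P$ is a single coset of the span of $\Lambda_P$.
\end{proof}

\subsection{The Riemann--Hilbert correspondence over $\CC(\s)$}

Let $\nabla$ be a pencil with regular singularities. We regard it as one connection on $X_F$, with field of constants $F$. It is {\bf generically semisimple} or {\bf generically irreducible} if this connection is so. Let $M,M'$ be subquotients of direct sums of translates of $\nabla$. Their fibers at $x_0$, tensored with $\cE$, carry monodromy representations $\rho^M,\rho^{M'}$.

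We call $\s$ {\bf very general} if its coordinates are algebraically independent over a countable field of definition of the data at hand. For such $\s$, the connections $M$ and $M(\s)$ arise from the same connection by extension of constants.

\begin{lemma}\label{RH}
(i) $\Hom(M,M')\otimes_F\cE=\Hom_\Gamma(\rho^M,\rho^{M'})$. In particular, $M\cong M'$ if and only if $\rho^M\cong\rho^{M'}$.

(ii) $M$ is semisimple if and only if $\rho^M$ is semisimple.
\end{lemma}

\begin{proof}
Extension of constants in characteristic zero affects neither the dimension of $\Hom$ nor semisimplicity. The same holds for specialization of representations at points outside a proper analytic subset. (For semisimplicity, note that it is equivalent to nondegeneracy of the trace form on the span of the image of $\Gamma$.) So both claims follow from Deligne's equivalence between regular connections and local systems (\cite{De}), applied at a very general point outside this subset.
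\end{proof}

\section{Monodromy in a chamber}

In this section $\nabla$ is a pencil with regular singularities and {\bf periodic character}. This means that the functions $\tr\rho(\gamma)$ are $\ZZ^n$-periodic, and hence lie in $R$. Every quasi-motivic pencil satisfies these assumptions.

\subsection{Composition factors and the resonance locus}\label{factors}

Let $M_1,\dots,M_r$ be the distinct composition factors of $\nabla$ over $F$, with ranks $N_i$, multiplicities $k_i$ and monodromy representations $\rho^i$. A semisimple representation is determined by its character, so by Lemma \ref{RH} translations by $\ZZ^n$ permute the classes of the $M_i$. Let $\Lambda_i$ be the stabilizer of the class of $M_i$. Then $[\ZZ^n:\Lambda_i]N_i\le N$, so
\begin{equation}\label{bound}
m\ZZ^n\subset N_i\Lambda_i.
\end{equation}
By Lemma \ref{division}, $\End M_i=F$. So the $\rho^i$ are absolutely irreducible and pairwise non-isomorphic. For $\lambda\in\Lambda_i$ there is a matrix $A^i_\lambda\in GL_{N_i}(F)$, unique up to a scalar, such that
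$$
\tau_\lambda\rho^i=A^i_\lambda\,\rho^i\,(A^i_\lambda)^{-1}.
$$

Choose $g\in GL_N(F)$ such that $g^{-1}\rho g$ is block triangular with the $\rho^i$ on the diagonal, and block diagonal if $\nabla$ is generically semisimple. Choose a nonzero polynomial $f$ such that $g^{\pm1}$, the composition series and its factors specialize wherever $f(\s)\ne0$. The functions $\tr\rho^i(\gamma)$ lie in $K_{\Lambda_i}$. They are locally bounded, being sums of eigenvalues of $\rho_\s(\gamma)$, so they lie in $R_{\Lambda_i}$.

Put $N_*:=\sum_iN_i^2$. For $\gamma_1,\dots,\gamma_{N_*}\in\Gamma$ consider the Gram determinant
\begin{equation}\label{gram}
\Delta=\det\big(\tr\rho(\gamma_a\gamma_b)\big)\in R.
\end{equation}
Let $Z\subset T$ be the common zero set of all these determinants. We call its preimage $\cZ\subset\CC^n$ the {\bf resonance locus}.

If $f(\s)\ne0$, then $\s\notin\cZ$ if and only if the map $\CC\Gamma\to\prod_i\Mat_{N_i}(\CC)$ is onto, that is, the connections $M_i(\s)$ are irreducible and pairwise non-isomorphic. The last condition is invariant under automorphisms of $\CC$ fixing a field of definition. So Lemma \ref{bialg}, with $\cU=\{f\ne0\}$, shows that $Z$ is a finite union of cosets of proper subtori. The hyperplanes contained in $\cZ$ will be called {\bf resonant}. They have rational normals and form finitely many $\ZZ^n$-orbits.

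\subsection{Admissible arrangements}

Let $\cL=-\cL$ be a finite set of nonzero integral linear forms such that every resonant hyperplane is a level set of one of them. The {\bf walls} of $\cL$ are the hyperplanes $\ell=0$, $\ell\in\cL$. Its {\bf chambers} are the components of the complement of the walls in $\RR^n$. Given a finite set $S\subset\CC$ and a chamber $C$, put
$$
\cU_C:=\{\s\in\CC^n:\ \ell(\s)\notin S-\ZZ_{\ge0}\ \text{ for all $\ell\in\cL$ positive on $C$}\}.
$$
This open set contains every $\s$ with $\re\s\in C$ far enough from the walls. In particular, $\cU_C\cap\{f\ne0\}$ maps onto every $T_\Lambda$.

For a hyperplane $H$, let $\cO_H\subset\cE$ be the discrete valuation ring of functions with no pole along $H$.

\begin{definition}
The pair $(\cL,S)$ is {\bf admissible} if the following conditions hold for every chamber $C$ and every resonant hyperplane $H$ meeting $\cU_C$.

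(a) The polynomial $f$ does not vanish identically on $H$.

(b) If $\lambda\in\Lambda_i$ and $H+\lambda$ also meets $\cU_C$, then a scalar multiple of $A^i_\lambda$ lies in $GL_{N_i}(\cO_H)$.
\end{definition}

\begin{lemma}\label{admiss}
For every $\cL$ there is an $S$ such that $(\cL,S)$ is admissible.
\end{lemma}

\begin{proof}
For each $i$ and $\ell\in\cL$ choose a basis of $\Lambda_i$ with all vectors but one in $\ker\ell$. The polynomial $f$ and the finitely many matrices $A^i_\lambda$ attached to these vectors are invertible over $\cO_H$ for all but finitely many $H$. Choose $b$ such that no hyperplane $\ell=c$ with $\ell\in\cL$ and $\re c>b$ is an exception. Choose $S$ such that $c\in S-\ZZ_{\ge0}$ whenever a hyperplane $\ell=c$ is resonant and $\re c\le b$.

If $H$ and $H+\lambda$ meet $\cU_C$, they are level sets of a form $\ell$ positive on $C$, and both lie in the range $\re\ell>b$. This gives (a). Moreover, we can pass from $H$ to $H+\lambda$ within this range by adding and subtracting basis vectors. Composing the corresponding intertwiners gives (b).
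\end{proof}

\subsection{The Azumaya algebra of a chamber}

Fix an admissible pair and a chamber $C$. Let $\cO_\s$ denote the ring of germs of holomorphic functions at $\s$.

\begin{proposition}\label{azumaya}
For each $i$ there is an Azumaya $R_{\Lambda_i}$-algebra $\cB^i$, which contains $\rho^i(\Gamma)$ and lies in its $K_{\Lambda_i}$-span, such that
$$
\cB^i\otimes_{R_{\Lambda_i}}\cO_\s=\Mat_{N_i}(\cO_\s)\quad\text{for all $\s\in\cU_C$ with $f(\s)\ne0$.}
$$
\end{proposition}

\begin{proof}
We omit the index $i$ throughout the proof. The lattice $\Lambda$ acts semilinearly on $\Mat_N(\cE)$ by $a\mapsto A_\lambda^{-1}\tau_\lambda(a)A_\lambda$. This action fixes the elements of $\rho(\Gamma)$, which span $\Mat_N(\cE)$. So the algebra $\cA$ of invariants is the $K_\Lambda$-span of $\rho(\Gamma)$, and $\cA\otimes_{K_\Lambda}\cE=\Mat_N(\cE)$.

Let $\cA_0$ be the $R_\Lambda$-span of $\rho(\Gamma)$. Suppose that $a_1,\dots,a_{N^2}\in\rho(\Gamma)$ have Gram determinant $\delta:=\det(\tr a_ja_k)\neq0$. Since traces on $\cA_0$ lie in $R_\Lambda$, Cramer's rule gives
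\begin{equation}\label{cramer}
\cA_0\subset\delta^{-1}\textstyle\sum_jR_\Lambda a_j.
\end{equation}
Thus $\cA_0$ is a finitely generated $R_\Lambda$-module.

{\it Step 1: an order along a resonant hyperplane.} For a resonant $H$ meeting $\cU_C$, put
$$
\cB_H:=\cA\cap\Mat_N(\cO_H).
$$
It contains $\cA_0$ by (a), and by (b) it depends only on the image $D$ of $H$ in $T_\Lambda$. We claim that it spans $\Mat_N(\cO_H)$ over $\cO_H$.

Choose a basis of $\Lambda$, with dual coordinates $u_1,\dots,u_n$, such that $H=\{u_n=c\}$. Then $z:=e^{2\pi\ii(u_n-c)}-1\in R_\Lambda$ is a uniformizer of $\cO_H$. Let $\cE'\subset\cE$ be the field defined like $\cE$ for the variables $u_1,\dots,u_{n-1}$. By Cauchy's estimates, the Taylor coefficients along $H$ of an entire function of exponential type lie in $\cE'$. Hence $\cO_H/(z^e)=\cE'[z]/(z^e)$ for all $e$.

Put $L:=\sum_j\cO_Ha_j$, and choose $e$ with $L\subset\Mat_N(\cO_H)\subset z^{-e}L$. The $\cE'$-space $z^{-e}L/L$ has the basis $z^{-k}a_j$, $1\le k\le e$. The subgroup $\ZZ^{n-1}\subset\Lambda$ which preserves $H$ fixes this basis, and by (b) it preserves the subspace $\Mat_N(\cO_H)/L$. By Lemma \ref{descent} in $n-1$ variables, this subspace is spanned by combinations of the $z^{-k}a_j$ with coefficients in $K_\Lambda\cap\cE'$. These combinations lie in $\cB_H$, which proves the claim. The inclusion $\cB_H\subset z^{-e}L$ also shows that $\cB_H$ is finitely generated over the local ring of $D$.

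{\it Step 2: a global order.} For a prime divisor $D\subset T_\Lambda$, put $\cB_D:=\cB_H$ if $D$ is the image of a hyperplane $H$ as in Step 1. Otherwise let $\cB_D$ be the localization of $\cA_0$ at $D$. Then $\cB:=\bigcap_D\cB_D$ is an algebra containing $\cA_0$. It is a finitely generated reflexive $R_\Lambda$-module with localizations $\cB_D$ (\cite{Bo}, Chapter VII, \S4). Traces on $\cB$ have no poles, so \eqref{cramer} holds for $\cB$ too.

{\it Step 3: the local structure.} Let $\s\in\cU_C$ and $f(\s)\neq0$. The $\cO_\s$-modules $\cB\otimes\cO_\s$ and $\Mat_N(\cO_\s)$ are reflexive, and they agree over the fraction field. So it suffices to compare them at each prime $\mathfrak p\subset\cO_\s$ of height one. If $\mathfrak p$ is the germ of a resonant hyperplane, they agree by Step 1. Otherwise the hypersurface defined by $\mathfrak p$ is not contained in $\cZ$, so we can choose the $a_j$ with $\delta\notin\mathfrak p$. Then the $a_j$ form a basis of both localizations.

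Every point of $T_\Lambda$ is the image of such an $\s$. By faithful flatness, $\cB$ is locally free and its fibers are matrix algebras.
\end{proof}

By \eqref{bound} and Subsection \ref{brauer}, we can fix isomorphisms
\begin{equation}\label{triv}
\cB^i\otimes_{R_{\Lambda_i}}R_m\cong\Mat_{N_i}(R_m).
\end{equation}
They turn $\rho^i$ into a representation $\eta^i_C:\Gamma\to GL_{N_i}(R_m)$. By the Skolem--Noether theorem, $\eta_C^i$ is isomorphic to $\rho^i$ over $\cE$. We define
$$
\eta_C:=\bigoplus_i(\eta_C^i)^{\oplus k_i}:\ \Gamma\to GL_N(R_m).
$$

\begin{theorem}\label{chamber}
Let $\nabla$ be a generically semisimple quasi-motivic pencil, and $(\cL,S)$ an admissible pair. Then for every chamber $C$ and every $\s\in\cU_C$ we have $\rho_\s\cong\eta_C(\s)$.
\end{theorem}

\begin{proof}
The isomorphisms \eqref{triv} and the matrix $g$ define a homomorphism of $R_m$-algebras
$$
\iota:\prod_i\Mat_{N_i}(R_m)\to\Mat_N(\cE)
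$$
which sends $(\eta_C^i(\gamma))_i$ to $\rho(\gamma)$. It satisfies $\tr\iota(b)=\sum_ik_i\tr b_i\in R_m$. Its image lies in the $\cE$-span of $\rho(\Gamma)$, which has dimension $N_*$. So by Cramer's rule $\Delta\,\iota(b)$ is entire for every determinant \eqref{gram}. Hence the pole divisor of $\iota(b)$ consists of resonant hyperplanes.

By (a), a resonant hyperplane which meets $\cU_C$ contains a point of $\cU_C$ with $f\ne0$. At this point $\iota(b)$ is holomorphic, by Proposition \ref{azumaya}. Thus $\iota(b)$ is holomorphic on all of $\cU_C$. Evaluating at $\s\in\cU_C$, we make $\CC^N$ a module over $\prod_i\Mat_{N_i}(\CC)$. The trace identity shows that its multiplicities are $k_i$, and the theorem follows.
\end{proof}

For generically semisimple pencils this describes jumping loci in every codimension (compare \cite{EV}, Theorem 4.4, which concerns codimension one).

\begin{corollary}
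In the setting of Theorem \ref{chamber}, let $W$ be an algebraic representation of $GL_N$. The set of $\s\in\cU_C$ for which the associated connection $\nabla_W(\s)$ has at least $e$ independent algebraic flat sections is the preimage in $\cU_C$ of a finite union of cosets of subtori of $T_m$.
\end{corollary}

\begin{proof}
By regularity, these sections are the invariants of $\rho_\s$ in $W$. So by Theorem \ref{chamber} our set is the preimage of a Zariski closed subset of $T_m$. Now apply Lemma \ref{bialg}.
\end{proof}

\subsection{Logarithmic pencils}

We call $\nabla$ {\bf logarithmic} if the $B_j$ have logarithmic poles on a compactification $\overline X$ with normal crossing boundary. In the rest of this section $\nabla$ is a logarithmic pencil with periodic character.

By the Lefschetz theorem (\cite{GM}), there is a smooth affine curve $X'\subset X$ whose fundamental group surjects onto $\Gamma$; we take $x_0\in X'$. Restriction to $X'$ does not change the set of monodromy matrices. It is also injective on logarithmic $1$-forms, since these embed in $H^1(X,\CC)$. So we may and do assume that $X$ is an affine curve.

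A subconnection $U$ of a logarithmic connection $d-B$ extends to a subbundle $\overline U$ of the trivial bundle on $\overline X$. By the residue theorem,
\begin{equation}\label{degree}
\deg\overline U=\sum_{a\in\overline X\setminus X}\tr\big(\Res_aB|_{\overline U_a}\big).
\end{equation}
This integer is $\le0$. It vanishes if and only if $\overline U$ is a constant subspace, which is then $B$-invariant.

\begin{lemma}
The eigenvalues of the matrices $\Res_aB(\s)$ are integral linear forms in $\s$.
\end{lemma}

\begin{proof}
The characteristic polynomial $P(y,\s)$ is homogeneous, hence so are its irreducible factors, which we take monic in $y$. The eigenvalues of the local monodromy are the numbers $e^{2\pi\ii y}$ with $P(y,\s)=0$, and their set is periodic. So for each factor $P_1$ and each $j$ there are a factor $P_2$ and an integer $c_j$ with $P_1(y,\s)=P_2(y+c_j,\s+\mathbf e_j)$. Comparing terms of top degree gives $P_1=P_2$. Thus $P_1$ is a polynomial in $y-\sum_jc_js_j$. Being irreducible and homogeneous, it equals this form.
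\end{proof}

We call these forms the {\bf exponents}, and list them for all punctures with their multiplicities. Let $\cL_0$ consist of the nonzero forms which are, up to sign, a difference of two exponents or the sum of a part of this list.

\begin{lemma}\label{logstr}
(i) One can choose $g$ and a homogeneous $f$ in Subsection \ref{factors} so that $M_i=d-B^i$, where the $B^i$ are diagonal blocks of $g^{-1}Bg$, and the matrix forms $B^i(\s)$ are irreducible and pairwise non-conjugate whenever $f(\s)\ne0$.

(ii) Every resonant hyperplane has the form $\ell(\s)=k$ with $\ell\in\cL_0$ and $k\in\ZZ$.
\end{lemma}

\begin{proof}
(i) Over $F$, the right side of \eqref{degree} is a linear form and the left side is an integer, so both vanish. Hence the subconnections of $\nabla$ are the $B$-invariant subspaces of $F^N$. The form $B/s_1$ is defined over $F_0:=\CC(s_2/s_1,\dots,s_n/s_1)$. Under the extension $F=F_0(s_1)$ simple modules stay simple, and isomorphism and semisimplicity descend. So we can take $g\in GL_N(F_0)$. The $B^i$ are absolutely irreducible and pairwise non-conjugate, because the $M_i$ are absolutely irreducible and distinct. By homogeneity, the set of $\s$ where any required property fails lies in a proper algebraic cone.

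(ii) After an integer translation we may assume that our hyperplane $H$ does not contain $0$. Then $f$ does not vanish identically on $H$. Let $\s\in H$ and $f(\s)\ne0$. There are two cases.

If some $M_i(\s)$ is reducible, then by (i) and \eqref{degree} a sum of exponents takes a negative integer value at $\s$. Otherwise there is an isomorphism $M_i(\s)\to M_j(\s)$ with $i\ne j$. By (i) it is not constant, so it has a pole of some order $k>0$ at a puncture $a$. Its leading coefficient $c$ satisfies $-kc=(\Res_aB^j)c-c(\Res_aB^i)$. So a difference of exponents takes the value $-k$ at $\s$.

In both cases $\ell(\s)\in\ZZ$ for some $\ell\in\cL_0$. The claim follows by Baire's theorem.
\end{proof}

From now on we use these $g$ and $f$. The next lemma says that an intertwiner can degenerate only when a wall is reached or crossed.

\begin{lemma}\label{stable}
Let $H=\{\ell=k\}$ with $\ell\in\cL_0$ and $k\in\ZZ$, and let $\lambda\in\Lambda_i$. If $k>0$ and $k+\ell(\lambda)>0$, then a scalar multiple of $A^i_\lambda$ lies in $GL_{N_i}(\cO_H)$.
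\end{lemma}

\begin{proof}
Scale $A:=A^i_\lambda$ to be regular and nonzero at the general point of $H$. Consider the open set of $\s_0\in H$ such that $\re\s_0$ and $\re\s_0+\lambda$ lie in a common chamber $C'$ of $\cL_0$. It is nonempty: take a real point of $H$ and add a large general real vector of $\ker\ell$. Choose $\s_0$ in this set such that $f(\s_0)f(\s_0+\lambda)\neq0$ and $\phi:=A(\s_0)$ is defined and nonzero. It suffices to show that the intertwiner $\phi:\rho^i_{\s_0}\to\rho^i_{\s_0+\lambda}$ is invertible.

Order the exponents by their values on $C'$. For each puncture $a$ fix a local coordinate $z$ and a path from $x_0$ which approaches $a$ along the ray $z>0$. Let $\re\s\in C'$ and $f(\s)\ne0$. For an exponent $\mu$, let $\cF_a^\mu(\s)\subset\CC^{N_i}$ consist of the initial values of the flat sections of $M_i(\s)$ which are $O(z^{\re\mu(\s)-\varepsilon})$ along this path for every $\varepsilon>0$. The local theory of Fuchsian systems (\cite{CL}) gives the following properties of these decreasing filtrations.

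(1) The dimension of ${\rm gr}^\mu_a$ is the multiplicity of the eigenvalue $\mu(\s)$ of the residue. The same holds for the induced filtration on any subconnection.

(2) The subspace $\cF_a^\mu(\s)$ is continuous in $\s$. Indeed, take a real $c$ slightly less than $\re\mu(\s)$, write flat sections as $z^cu$, and put $z=e^{-t}$. Then
$$
du/dt=\big(c-\Res_aB^i(\s)+O(e^{-t})\big)u.
$$
The constant part has no imaginary eigenvalues, and $\cF_a^\mu$ is the space of bounded solutions. This stable subspace is constructed by a contraction which is locally uniform in $\s$.

(3) For very general $\s$, the space $\cF_a^\mu(\s)$ is the sum of the generalized eigenspaces of the local monodromy with eigenvalues $e^{2\pi\ii\nu(\s)}$, where $\nu$ runs over the exponents $\nu\ge\mu$.

Since the exponents are integral, (3) gives $A(\s)\cF^\mu_a(\s)=\cF^\mu_a(\s+\lambda)$ for very general $\s\in\CC^n$ near $\s_0$. By (2), $\phi$ maps $\cF^\mu_a(\s_0)$ into $\cF^\mu_a(\s_0+\lambda)$.

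For a space $U$ with such filtrations, define the linear form $\wt U:=\sum_{a,\mu}\mu\dim{\rm gr}^\mu_aU$. By (1) and \eqref{degree}, the whole space has weight zero, and for a subrepresentation $U$ of $\rho_\s^i$ the value $(\wt U)(\s)$ is the degree of the corresponding subbundle. If $U$ is nonzero and proper, this degree is negative, because $B^i(\s)$ is irreducible. In that case $\wt U\in\cL_0$, so $\wt U$ is negative on all of $C'$.

Suppose that $\phi$ is not invertible. Then the last statement applies both to $\ker\phi$ and to the image $I$ of $\phi$. But the bijection $\CC^{N_i}/\ker\phi\to I$ maps each step of the quotient filtration into the corresponding step of the induced filtration. Hence on $C'$ we have
$$
\wt I\ \ge\ \wt(\CC^{N_i}/\ker\phi)\ =\ -\wt\ker\phi\ >\ 0,
$$
a contradiction.
\end{proof}

\begin{theorem}\label{logthm}
For a logarithmic pencil with periodic character, the pair $(\cL,\{0\})$ is admissible whenever $\cL\supset\cL_0$. Hence, if the pencil is generically semisimple, then $\rho_\s\cong\eta_C(\s)$ for every $\s$ such that
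$$
\ell(\s)\notin\ZZ_{\le0}\quad\text{for all $\ell\in\cL$ positive on $C$.}
$$
Every $\s\in\CC^n$ off the walls satisfies this condition for the chamber $C$ which contains $\re\s+\varepsilon\im\s$ for small $\varepsilon>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{logstr}(ii), a resonant hyperplane has the form $\ell=k$, with $\ell\in\cL_0$ positive on $C$ and $k\in\ZZ$. If it meets $\cU_C$, then $k>0$. So (a) holds because $f$ is homogeneous, and (b) is Lemma \ref{stable}. The second claim now follows from Theorem \ref{chamber}. For the chamber in the last claim, a form $\ell$ positive on $C$ has $\re\ell(\s)\ge0$ and $\ell(\s)\ne0$.
\end{proof}

For logarithmic pencils this makes \cite{EV}, Theorem 4.6(ii) explicit.

\begin{corollary}
Let $\nabla$ be a generically irreducible periodic logarithmic pencil. Every component of the pole divisor of the image of $A_j$ in $PGL_N$ is a hyperplane $\ell(\s)=k$, where $\ell\in\cL_0$ and $k$ is an integer between $0$ and $-\ell(\mathbf e_j)$ inclusive. In particular, for $n=1$ all poles lie in $\QQ\cap[-1,0]$.
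\end{corollary}

\begin{proof}
Parallel transport is entire in $\s$, so it suffices to consider $A_j$ at $x_0$. Along a component of the pole divisor, a multiple of this matrix is a nonzero non-invertible intertwiner. So $\rho_\s$ is reducible there, and the component is a resonant hyperplane $\ell=k$. Lemma \ref{stable}, applied to $\pm\ell$, gives $k(k+\ell(\mathbf e_j))\le0$.
\end{proof}

\subsection{Monodromy on the walls}

Write $B(\s)=\sum_ub_u(\s)\omega_u$, where the $\omega_u$ form a basis of the logarithmic $1$-forms. The matrices $b_u(\s)$ make $\CC^N$ a module over a free associative algebra. Its semisimplification defines a flat connection $\nabla^\circ(\s)$. This connection is isomorphic to $\nabla(\s)$ if the $b_u(\s)$ generate a semisimple algebra. Its monodromy need not be semisimple (see Subsection \ref{exch}).

\begin{theorem}\label{walls}
Let $\nabla$ be any logarithmic pencil with periodic character. There are finitely many representations $\eta_\nu:\Gamma\to GL_N(R_m)$ and finitely many integral linear forms $\ell$ with the following property. For every $\s\in\CC^n$ the monodromy of $\nabla^\circ(\s)$ is isomorphic to $\eta_\nu(\s)$, where $\nu$ depends only on the signs $(+,-,0)$ of the numbers $\re\ell(\s)$ and $\im\ell(\s)$.
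\end{theorem}

\begin{proof}
Let $\mathcal S_\s$ be the quotient of the free algebra by the kernel of its trace form on $\CC^N$ at $\s$. This is the algebra acting on the semisimplification. It equals $\prod_i\Mat_{N_i}(\CC)$ if $f(\s)\neq0$, so $\dim\mathcal S_\s\le N_*$ for all $\s$.

Suppose that $\dim\mathcal S_\s<N_*$. For every $t\in\CC$, the group $\rho_{t\s}(\Gamma)$ lies in the algebra generated by the $b_u(\s)$. So all determinants \eqref{gram} vanish on the line $\CC\s$. Since $Z$ is a finite union of cosets of proper subtori, such $\s$ lie in finitely many proper rational subspaces. Choose $\cL\supset\cL_0$ whose walls contain these subspaces.

Off the walls, the algebras $\mathcal S_\s$ form a holomorphic bundle $\mathcal S$, and the monodromy of $\nabla^\circ(\s)$ along any loop is a holomorphic section of $\mathcal S$. We repeat the proof of Theorem \ref{chamber} with $\mathcal S$ in place of $\Mat_N$. The isomorphisms \eqref{triv} define sections $\iota(b)$ of $\mathcal S$ over $\cU_C\cap\{f\ne0\}$. By Cramer's rule, each $\Delta\,\iota(b)$ extends holomorphically off the walls. So $\iota(b)$ can have poles in $\cU_C$ only along resonant hyperplanes, and by (a) it has none. Hence the monodromy of $\nabla^\circ(\s)$ is $\eta_C(\s)$ for all $\s\in\cU_C$. By Theorem \ref{logthm}, this covers all points off the walls, with $C$ determined by the signs.

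The restriction of $\nabla$ to a wall $\ker\ell$ is a logarithmic pencil whose character is periodic under $\ZZ^n\cap\ker\ell$. This group is a direct summand of $\ZZ^n$, so integral forms and Laurent polynomials extend from the wall. We conclude by induction on $n$.
\end{proof}

\section{Rings of definition of the monodromy}

\subsection{Descent of indecomposable representations}

\begin{proposition}\label{indec}
Let $\sigma:\Gamma\to GL_N(\cE)$ satisfy $\tau_\lambda\sigma\cong\sigma$ for all $\lambda$ in a lattice $\Lambda$.

(i) Some multiple $\sigma^{\oplus e}$ is defined over $K_\Lambda$.

(ii) If $\sigma$ is absolutely indecomposable, then it is defined over $K_{\Lambda'}$ for some lattice $\Lambda'\subset\Lambda$.

(iii) If, in addition, the isomorphisms $\sigma\to\tau_\lambda\sigma$ can be given by matrices $A_\lambda\in GL_N(F)$, then $\sigma$ is defined over $K_{N\Lambda}$.
\end{proposition}

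\begin{proof}
(i) This is essentially the descent statement of \cite{EV}; we include a short proof. By Lemma \ref{descent}, the ideal of the closure of the conjugacy class of $\sigma$ descends to $K_\Lambda$. So this closure comes from a $K_\Lambda$-variety $Y$. Over $\overline\cE$, the conjugacy class is open and dense in $Y$, so it contains a point $\eta$ defined over a finite extension of $K_\Lambda$, say of degree $e$. The Galois conjugates of $\eta$ lie in $Y$ and have orbits of the same dimension, so they lie in the open orbit too. Let $W$ be $\eta$ with scalars restricted to $K_\Lambda$. Then $W$ becomes isomorphic to $\sigma^{\oplus e}$ over $\overline\cE$, and hence over $\cE$ by the Noether--Deuring theorem.

(ii) Let $W$ be any $K_\Lambda$-form of a multiple $\sigma^{\oplus e}$. The quotient of $\End W$ by its radical becomes $\Mat_e(\cE)$ over $\cE$. So it is central simple, and its class $\alpha\in\Br(K_\Lambda)$ is split by $\cE$. If an intermediate field $L$ splits $\alpha$, then lifting a primitive idempotent gives a summand of $W\otimes L$ which is an $L$-form of $\sigma$. Now apply Lemma \ref{kummer}.

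(iii) By (ii), $\sigma=\phi\eta\phi^{-1}$ with $\phi\in GL_N(\cE)$ and $\eta$ a representation over $K_{\Lambda'}$. Take for $W$ the restriction of scalars of $\eta$ to $K_\Lambda$. For $\lambda\in G:=\Lambda/\Lambda'$ choose an isomorphism $g_\lambda:\eta\to\tau_\lambda\eta$ over $K_{\Lambda'}$. Then
$$
\End W=\bigoplus_{\lambda\in G}(\End\eta)\,g_\lambda^{-1}\tau_\lambda.
$$
Every automorphism of $\eta$ is a scalar times a unipotent matrix. So $\alpha$ is the class of a crossed product whose cocycle $c\in Z^2(G,K_{\Lambda'}^\times)$ satisfies $c^{-N}=\partial(\det g)$. In particular $N\alpha=0$.

Let $D\subset T_\Lambda$ be a prime divisor, and let $\widetilde D$, $\Lambda_D$ be as in the proof of Lemma \ref{kummer}. The extension $K_{\Lambda'}/K_\Lambda$ is unramified at $D$, and its decomposition group $G_D$ is the image of $\Lambda_D$. So the residue of $\alpha$ at $D$ is the class of $\ord_{\widetilde D}c$ in $H^2(G_D,\ZZ)=\Hom(G_D,\QQ/\ZZ)$ (\cite{Se}, Chapter XII). Up to sign, this is the character
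$$
\lambda\mapsto\tfrac1N\ord_{\widetilde D}\det g_\lambda.
$$
The matrices $g_\lambda$ and $\tau_\lambda(\phi)^{-1}A_\lambda\phi$ differ by an automorphism of $\eta\otimes\cE$, whose determinant is an $N$-th power. For $\lambda\in\Lambda_D$ the functions $\det\phi$ and $\tau_\lambda\det\phi$ have the same order along $\widetilde D$. Hence
$$
\ord_{\widetilde D}\det g_\lambda\equiv\ord_{\widetilde D}\det A_\lambda\pmod N,\qquad\lambda\in\Lambda_D.
$$
We may replace $\widetilde D$ by any of its $\Lambda$-translates, and the union of these is Zariski dense in $\CC^n$. Since $\det A_\lambda$ is a rational function, we can make the right side zero for all $\lambda$ in a finite generating set of $\Lambda_D$. So all residues vanish. Thus $\alpha\in\Br(T_\Lambda)[N]$, and $K_{N\Lambda}$ splits $\alpha$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\nabla$ be a pencil of rank $N$ with periodic monodromy.

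(i) If $\nabla$ has regular singularities (that is, $\nabla$ is quasi-motivic), then there is a representation
$$
\eta:\pi_1(X,x_0)\to GL_N\big(\CC[q_1^{\pm1/m},\dots,q_n^{\pm1/m}]\big),\qquad m={\rm lcm}(1,\dots,N),
$$
such that $\rho_\s\cong\eta(\s)$ outside a proper analytic subset of $\CC^n$.

(ii) If $n=1$, then for arbitrary singularities $\rho$ is defined over $\CC[q^{\pm1}]$.

(iii) If $\rho$ is absolutely indecomposable, then for arbitrary singularities it is defined over $\CC(q_1^{1/k},\dots,q_n^{1/k})$ for some $k$.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{RH} and the Krull--Schmidt theorem, translations permute the classes of the indecomposable summands of $\nabla$ over $F$. Let $M$ be such a summand, with rank $N'$ and stabilizer $\Lambda$. As in \eqref{bound}, $m\ZZ^n\subset N'\Lambda$. By Lemma \ref{division}, the quotient of $\End M$ by its radical is $F$. So by Lemma \ref{RH}, the representation $\rho^M$ satisfies the assumptions of Proposition \ref{indec}(iii). Summing over $M$, we obtain a $K_m$-form $\eta$ of $\rho$.

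Choose an admissible pair by Lemma \ref{admiss}, and a chamber $C$. The representations $\eta$ and $\eta_C$ have the same character. So the composition factors of $\eta$ are the $\eta_C^i$, and in a suitable basis $\eta$ is block upper triangular with these representations on the diagonal. Let $h\in R_m$ be a common denominator of the entries of $\eta$ on a finite symmetric set of generators of $\Gamma$. Conjugation by a block scalar matrix multiplies the block in position $(a,b)$ by $h^{b-a}$. After this conjugation all entries lie in $R_m$.

(ii) Let $W$ be a $K$-form of $\rho^{\oplus e}$. By Tsen's theorem, the quotient of $\End W$ by its radical is a product of matrix algebras over fields. Their sizes are multiplicities of indecomposable summands over $\overline\cE$, so they are divisible by $e$. Hence $W=\eta^{\oplus e}$, and $\eta$ is a $K$-form of $\rho$.

As in \eqref{cramer}, the $R$-span of $\Gamma$ acting on the semisimplification of $\eta$ is finitely generated. Since $R$ is a principal ideal domain, each composition factor of $\eta$ is defined over $R$. We conclude as in (i).

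(iii) This is Proposition \ref{indec}(ii).
\end{proof}

\begin{remark}
Except in the logarithmic case, linearity in $\s$ was used only to ensure that the monodromy has exponential type. So Theorems \ref{chamber} and \ref{main}, and Theorem \ref{pairing} below, also hold for affine pencils $d-B_0-\sum_js_jB_j$.
\end{remark}

\subsection{The commutator pairing}

Let $\nabla$ be a generically irreducible quasi-motivic pencil. We use the notation of Section 3 without the index $i$. Thus $A_\lambda$, $\lambda\in\ZZ^n$, are the values of the shift operators at $x_0$. As observed in \cite{EV}, Remark 3.6, there are $\xi_{\lambda\mu}\in F^\times$ with
$$
\tau_\lambda(A_\mu)A_\lambda=\xi_{\lambda\mu}\,\tau_\mu(A_\lambda)A_\mu.
$$
The leading homogeneous part of a rational function is multiplicative and is not changed by translations. Taking determinants, we see that the leading part of $\xi_{\lambda\mu}$ is an $N$-th root of unity $\zeta(\lambda,\mu)$. It does not depend on the scaling of the $A_\lambda$. We call $\zeta$ the {\bf commutator pairing} of $\nabla$.

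\begin{theorem}\label{pairing}
(i) The pairing $\zeta$ is bilinear and alternating. With a suitable sign convention in \eqref{brT}, it is the class of the Azumaya algebra $\cB$ of any chamber.

(ii) For a lattice $\Lambda$, the following conditions are equivalent:

\quad (a) $\rho$ is defined over $R_\Lambda$;

\quad (b) $\rho$ is defined over $K_\Lambda$;

\quad (c) $\zeta$ is trivial on $\Lambda$;

\quad (d) the $A_\lambda$, $\lambda\in\Lambda$, can be rescaled so that $\tau_\lambda(A_\mu)A_\lambda=A_{\lambda+\mu}$.

(iii) Write $[\ZZ^n:\ker\zeta]=e^2$. Then $e$ divides $N$, and some lattice of index $e$ satisfies (ii). If the character of $\rho$ is realized by a representation over a finite extension $L$ of $K$, then $e$ divides $[L:K]$.
\end{theorem}

\begin{proof}
(i) Fix $\lambda,\mu$ and a general vector $v\in C$. Let $\Pi$ be the parallelogram with vertex $\s_0=tv$ and sides $\lambda,\mu$. For large $t$ it lies in $\cU_C\cap\{f\ne0\}$, and $A_\lambda,A_\mu$ are regular and invertible on it. By Proposition \ref{azumaya}, the pullback of $\cB$ to the corresponding $2$-torus is obtained from $\Pi\times\Mat_N(\CC)$ by gluing opposite sides with ${\rm Ad}A_\lambda$ and ${\rm Ad}A_\mu$.

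Divide $A_\lambda,A_\mu$ by continuous $N$-th roots of their determinants to get lifts $A'_\lambda,A'_\mu:\Pi\to SL_N$. The value $w\in\mu_N$ of the obstruction class on this torus is given by
$$
A'_\mu(\s_0+\lambda)A'_\lambda(\s_0)=w\,A'_\lambda(\s_0+\mu)A'_\mu(\s_0).
$$
As $t\to\infty$, the ratio $\det A_\lambda(\s)/\det A_\lambda(\s_0)$ tends to $1$ uniformly on $\Pi$, and likewise for $\mu$. The same then holds for the chosen roots. Hence $w=\lim_{t\to\infty}\xi_{\lambda\mu}(tv)=\zeta(\lambda,\mu)$.

(ii) By (i) and Subsection \ref{brauer}, (c) gives $\cB\otimes R_\Lambda\cong\Mat_N(R_\Lambda)$, which implies (a) and hence (b). If (b) holds, then $\cB\otimes K_\Lambda$, the $K_\Lambda$-span of $\rho(\Gamma)$, is a matrix algebra. This gives (c), since $\Br(T_\Lambda)$ embeds in $\Br(K_\Lambda)$. Clearly (d) implies (c).

It remains to deduce (d) from (c). The scalars $\tau_\lambda(A_\mu)A_\lambda A_{\lambda+\mu}^{-1}$ define a class in $H^2(\Lambda,F^\times)$. Taking determinants shows that $N$ kills it. The module $F^\times/\CC^\times$ of divisors is a direct sum of permutation modules $\ZZ[\Lambda/P]$. By Poincar\'e duality and Shapiro's lemma,
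$$
H^2(\Lambda,\ZZ[\Lambda/P])\cong H_{n-2}(P,\ZZ),
$$
which is torsion free. So our class comes from $H^2(\Lambda,\CC^\times)$. A class in this group is determined by its commutator, which here is $\zeta|_\Lambda=1$.

(iii) The pairing $\zeta$ is nondegenerate on $\ZZ^n/\Lambda_0$, where $\Lambda_0:=\ker\zeta$. A maximal isotropic subgroup has index $e$, which gives the required lattice. Also, $\Mat_e(\CC)$ has a basis of invertible matrices $h_\lambda$, $\lambda\in\ZZ^n/\Lambda_0$, forming a projective representation with $h_\mu h_\lambda=\zeta(\lambda,\mu)h_\lambda h_\mu$. Put
$$
Q:=\{a\in\Mat_e(R_{\Lambda_0}):\ \tau_\lambda a=h_\lambda ah_\lambda^{-1}\ \text{ for all }\lambda\in\ZZ^n\}.
$$
This is an Azumaya $R$-algebra of degree $e$, and its class is $\zeta$ by the computation in (i). It has a $\CC$-basis with one element $e^{2\pi\ii\nu(\s)}h_{\lambda(\nu)}$ for each $\nu\in\Hom(\Lambda_0,\ZZ)$. So $Q$ is a twisted group algebra of a free abelian group, and has no zero divisors. Therefore $Q\otimes K$ is a division algebra, and $\cB\otimes K$ has index $e$. The index divides $N$ and the degree of every splitting field, in particular $[L:K]$.
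\end{proof}

\section{Examples}

\subsection{The walls are necessary}

On $X=\CC^\times$ consider
$$
\nabla(\s)=d-\begin{pmatrix}s_3&s_1+\sqrt2\,s_2\\0&0\end{pmatrix}\frac{dx}{x}.
$$
Over $F$ the matrix is conjugate to ${\rm diag}(s_3,0)$, so this pencil is periodic and generically semisimple. Its restriction to the wall $s_3=0$ is also periodic, with diagonal shift operators independent of $x$. The monodromy of the restriction is trivial on the line $s_1+\sqrt2s_2=0$, and is a Jordan block elsewhere. Comparing a distant real point $\s$ of this line with $\s+m\mathbf e_1$, we see that Theorem \ref{chamber} needs generic semisimplicity, and that $\nabla^\circ$ cannot be replaced by $\nabla$ in Theorem \ref{walls}.

\begin{remark}
This line has Zariski dense image in $(\CC^\times)^2$. So for non-semisimple pencils, the isomorphism in \cite{EV}, Theorem 3.9 must be understood for general $\s$, as we have done, and not for all $\s$ over a Zariski open set. Likewise, \cite{EV}, Theorem 4.4 needs a hypothesis such as generic semisimplicity. We have not used either theorem.
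\end{remark}

\subsection{The chambers are necessary}\label{exch}

On $X=\CC\setminus\{0,1\}$ consider
$$
\nabla(s)=d-s\begin{pmatrix}2&1\\0&0\end{pmatrix}\frac{dx}{x}-s\begin{pmatrix}0&0\\1&2\end{pmatrix}\frac{dx}{x-1}.
$$
The exponents are $0,2s$ at each of $0,1$, and $-s,-3s$ at $\infty$. In rank two, the eigenvalues of two generators and of their product determine the character. So the character is periodic. The residues have no common eigenvector, so by Lemmas \ref{logstr} and \ref{RH} the pencil is generically irreducible and periodic.

For $s\in\frac13+\ZZ$, the character is that of the sum of the trivial representation and a nontrivial one of rank one. By \eqref{degree}, the former can be a subrepresentation only with degree $-3s$, and the latter only with degree $3s$. So $\rho_s$ has a nonzero invariant vector for $s>0$ and none for $s<0$. Thus no single representation over any $R_k$ describes both chambers.

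\subsection{An irreducible pencil with nontrivial commutator pairing}

Let the dihedral group $G$ of order $8$ act on the projective line by $y\mapsto\ii y$ and $y\mapsto1/y$. Let $W$ be its reflection representation, with invariant symmetric form $\langle\,,\rangle$. For $x$ in $X:=\{x\in\CC^\times:x^8\ne1\}$, put
$$
\Phi_1=(y^2+y^{-2})(y^4+y^{-4}-x^4-x^{-4}),\qquad\Phi_2=y^2-y^{-2}.
$$
The group $G$ acts on $\Phi_1,\Phi_2$ by distinct nontrivial characters $\chi_1,\chi_2$. Their zeros and poles form the set
$$
P=\{0,\infty\}\cup P_1\cup P_2\cup Gx,\qquad P_1=\{y^4=-1\},\quad P_2=\{y^4=1\}.
$$
The order $a_p$ of $\Phi_1^{s_1}\Phi_2^{s_2}$ at $p$ is $s_1$ on $P_1\cup Gx$, $s_2$ on $P_2$, and $-6s_1-2s_2$ at $0,\infty$.

No $a_p$ is constant. So over $F$ the twisted de Rham cohomology $H^1$ of $\mathbb P^1\setminus P$ is the space of logarithmic forms modulo $d_y\log(\Phi_1^{s_1}\Phi_2^{s_2})$. Its dual $\mathcal H$ consists of the functions $p\mapsto I_p$ on $P$ with $\sum_pa_pI_p=0$, modulo constants, and $G$ acts on it by permutations. If we normalize $I_\infty=0$, the Gauss--Manin connection on $\mathcal H$ is given by the classical equations (cf. \cite{EV}, Subsection 5.1)
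$$
dI_p=\sum_{p'\ne p,\infty}a_{p'}(I_p-I_{p'})\,d\log(p-p').
$$

Let $\nabla:=(\mathcal H\otimes W)^G$. Its fiber consists of the equivariant maps $I:P\to W$, which automatically vanish at $0,\infty$. Choose unit vectors $e_p\in W$, $p\in P_1\cup P_2$, equivariantly. Then $I$ is determined by $w:=I_x\in W$ and by numbers $c_1,c_2$ with $I_p=c_je_p$ on $P_j$. So $\nabla$ is a logarithmic pencil of rank $4$.

Choose $h_j\in GL(W)$ with $gh_j=\chi_j(g)h_jg$ for all $g\in G$. We may take for $h_1,h_2$ the images of $y\mapsto1/y$ and $y\mapsto\ii/y$, so $h_1h_2=-h_2h_1$. Multiplication by $\Phi_1$ and $\Phi_2$ defines commuting shift operators for $\mathcal H$. Their tensor products with $h_1$ and $h_2$ commute with $G$, so they give shift operators for $\nabla$. Thus $\nabla$ is periodic, and $\xi_{\mathbf e_1\mathbf e_2}=-1$.

It remains to check irreducibility. Let $p\in P_j$, and let $r_p\in G$ be the reflection fixing $p$. The residue at $x=p$ sends $(w,c_1,c_2)$ to the vector with components
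$$
w'=s_1(w-r_pw)+s_j(w-c_je_p),\qquad c_j'=2s_1(c_j-\langle w,e_p\rangle),\qquad c'_{3-j}=0.
$$
We have $r_{-p}=r_p$ and $e_{-p}=-e_p$. So the difference $J_p$ of the residues at $-p$ and $p$ is given by $w'=2s_jc_je_p$, $c'_j=4s_1\langle w,e_p\rangle$, $c'_{3-j}=0$. The vectors $e_p,e_{\ii p}$ are orthogonal, so $J_p^2J_{\ii p}^2$ is a nonzero multiple of the projection onto the $c_j$-axis. Multiplying these projections by the $J_p$ on either side gives matrix units which generate $\Mat_4(F)$. By Lemma \ref{logstr}, $\nabla$ is generically irreducible.

By Theorem \ref{pairing}, the monodromy of $\nabla$ is defined over $\CC[q_1^{\pm1/2},q_2^{\pm1}]$, but not over $\CC(q_1,q_2)$.

\subsection{The order of the roots must grow with the rank}

Let $k\ge2$ and $\omega=e^{2\pi\ii/k}$. Choose $h_1,h_2\in GL_k(\CC)$ with $h_j^k=1$ and $h_1h_2=\omega h_2h_1$. On $X=(\CC\setminus\{0,1,\omega\})^2$ consider the logarithmic pencil of rank $3k$ given by the following equations for $w_0,w_1,w_2\in\CC^k$:
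$$
dw_0=0,\qquad dw_j=s_j\Big(\frac{w_j}{x_j}+\frac{w_0}{x_j-1}+\frac{h_jw_0}{x_j-\omega}\Big)dx_j,\quad j=1,2.
$$
For general $\s$, write $w_j$ as the solution holomorphic at $x_j=0$ plus $2\pi\ii s_jx_j^{s_j}c_j$, with $c_j\in\CC^k$. The loops around $x_j=0,1,\omega$ change only $c_j$, and act respectively by
$$
c_j\mapsto q_jc_j,\qquad c_j\mapsto c_j+w_0,\qquad c_j\mapsto c_j+U_jw_0,\qquad\text{where } U_j:=q_j^{-1/k}h_j.
$$
Integer shifts of $\s$ change the pair $(U_1,U_2)$ by simultaneous conjugation. So the pencil has periodic monodromy, and is quasi-motivic by Lemma \ref{RH}.

Suppose that the monodromy is defined over $K_{m'}$. The space of the $c_j$ is the $q_j$-eigenspace of the first loop. The other two loops, minus the identity, give two isomorphisms from the space of coinvariants onto it, and $U_j$ is their ratio. So the pair $(U_1,U_2)$ is defined over $K_{m'}$ as well. But this pair generates over $R$ the algebra $Q$ from the proof of Theorem \ref{pairing}, for a pairing of order $k$. By \eqref{brT}, this algebra splits over $K_{m'}$ only if $k$ divides $(m')^2$. Hence the integer $m$ in Theorem \ref{main} cannot be chosen independently of $N$.

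\end{document}
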